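\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{{\rm e}}

\title[Decay in $W^{1,\infty}$ on networks]
{An arithmetic threshold for the decay in $W^{1,\infty}$\\
of nonlinearly damped waves on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $2\times2$ semilinear damped wave system on a finite network. This setting includes pipe networks with friction and strings with piecewise constant density. On an interval the amplitude is controlled by an invariant domain, which is lost at a junction. We prove that solutions nevertheless stay bounded for all time, for small data or under at most cubic growth of the damping. We then obtain decay rates in $L^q$, $2\le q\le\infty$, which depend on the number of rationally independent edge lengths. For a generic network with boundary these rates are optimal, and they give a necessary and sufficient condition on the damping for stability in $L^\infty$. For the damping $|J|^{p-1}J$ on $N\ge2$ edges, the rest state is globally asymptotically stable in $L^\infty$ if $(N-1)(p-1)\le2$, and is unstable otherwise, although the energy always decays. In particular, quadratic friction stabilizes three generic pipes but not four.
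\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph with edges $e=1,\dots,N$, none of which joins a vertex to itself. The edge $e$ is identified with an interval $[0,\ell_e]$ and carries a weight $c_e>0$. On each edge we consider the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho+\partial_xJ=0,\\
\partial_tJ+\partial_x\rho=-2k(x)g(J),
\end{cases}
\end{equation}
with initial data $(\rho_0,J_0)\in L^\infty(\Gamma)$. At every vertex $v$ we require that
\begin{equation}\label{eq:kirchhoff}
\rho\ \text{ takes the same value on all edges } e\ni v,\qquad \sum_{e\ni v}c_eJ_e^{\rm out}=0,
\end{equation}
where $J_e^{\rm out}$ is the flux leaving $v$ along $e$. At a vertex of degree one this means $J=0$.

Throughout, $k\ge0$ is a bounded Borel function, bounded below by a positive constant on some subinterval of each edge. The function $g\in C^1(\R)$ is odd and has the form $g(s)=s\,h(|s|)$, where $h>0$ on $(0,\infty)$ and, for some $0<a\le a'$,
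\begin{equation}\label{hyp:h}
\nu^{a}h(s)\le h(\nu s)\le\nu^{a'}h(s)\qquad\text{for all } s\ge0,\ \nu\ge1 .
\end{equation}
The main example is $g(J)=|J|^{p-1}J$ with $p>1$.

For $p=2$, \eqref{eq:system}--\eqref{eq:kirchhoff} is the semilinear model of gas flow in pipes with cross sections $c_e$, see \cite{GGK}. The problem also contains the damped string
\begin{equation}\label{eq:string}
m(y)\,\partial_{tt}u-\partial_{yy}u+2|\partial_tu|^{p-1}\partial_tu=0,\qquad u(0,t)=u(1,t)=0,
\end{equation}
whose density takes constant values $m_1,\dots,m_N$ on $N$ consecutive layers. To see this, set $dx=\sqrt m\,dy$, $\rho=-\partial_yu$, $J=\sqrt m\,\partial_tu$, $c_e=m_e^{-1/2}$ and $k=m^{-(p+1)/2}$. Then $\ell_e$ is the travel time through the $e$-th layer, and decay of $(\rho,J)$ in $L^\infty$ is decay of $(u,\partial_tu)$ in $W^{1,\infty}\times L^\infty$.

The mass $\sum_ec_e\int\rho\,dx$ is conserved, and a constant can be added to $\rho$. In all statements on decay and stability we therefore take the mass to be zero. This is automatic for \eqref{eq:string}.

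On a single interval the energy norm decays at least like $t^{-1/(p-1)}$; see \cite{LT} and the references in \cite{CKMM}. The theory in $L^q$ goes back to Haraux \cite{Haraux} and was developed in \cite{AADS,CMP}. Amadori and Aqel \cite{AA} proved well-posedness in $L^\infty$ with an invariant square for the variables $(\rho\pm J)/2$. They showed that this square contracts when the damping is linear, constant and not too large. For degenerate damping, Chitour, Kafnemer, Martinez and Mebkhout \cite{CKMM} obtained the energy rate in every $L^q$, $1<q<\infty$, up to an arbitrarily small loss, and they list $q=\infty$ as an open problem. These works rely on the monotonicity in time of the $L^q$ norms of $(\rho\pm J)/2$.

At a junction only the $L^2$ norm remains monotone, while the amplitude can be multiplied by almost $3$. For linear problems on networks, exponential stability is studied in \cite{EK}, and in $L^q$ in \cite{CMS}. For quadratic friction, bounded solutions on $[0,T]$ are constructed in \cite[Theorem 1]{GGK} under a smallness condition that depends on $T$. This leaves two questions, which we address here:
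\begin{itemize}
\item whether the amplitude stays bounded for all time without an invariant domain;
\item whether the decay of the energy still forces the decay of the amplitude, and at what rate.
\end{itemize}
The answer to the second question depends on the arithmetic of the lengths.

\subsection{Main results}

Let $\B$ be the set of the $2N$ directed edges, and let $\bar b$ be the reverse of $b\in\B$. We write $\ell_b$, $c_b$ for the length and weight of the underlying edge. On $b$, let $x$ be the distance from the initial vertex and $J_b$ the flux in the direction of $b$. The diagonal variables are
\[
f_b=\frac{\rho+J_b}2,\qquad f_b^*(x,t)=f_{\bar b}(\ell_b-x,t)=\frac{\rho-J_b}2 .
\]
In these variables \eqref{eq:system}--\eqref{eq:kirchhoff} becomes
\begin{align}
(\partial_t+\partial_x)f_b&=-k\,g(f_b-f_b^*),\label{eq:diag}\\
f_b(0,t)&=\sum_{b'}S_{bb'}f_{b'}(\ell_{b'},t).\label{eq:scatter}
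\end{align}
Here $S_{bb'}=0$ unless $b'$ ends at the vertex $v$ where $b$ starts, in which case
\begin{equation}\label{def:S}
S_{bb'}=\frac{2c_{b'}}{\sum_{e\ni v}c_e}-\begin{cases}1& b'=\bar b,\\0&b'\neq\bar b.\end{cases}
\end{equation}
We set $\|f\|_q^q=\sum_bc_b\int|f_b|^q\,dx$ and $\|f\|_\infty=\max_b\|f_b\|_{L^\infty}$. These norms are equivalent to the $L^q$ norms of $(\rho,J)$. We work with broad solutions, as in \cite[Chapter 3]{Bressan}.

\begin{definition}
A \emph{solution} is a family $f=(f_b)$ of Borel functions, bounded on bounded time intervals, that satisfies \eqref{eq:scatter} for every $t\ge0$ and the integral form of \eqref{eq:diag} along every line $t-x={\rm const}$. The datum $f_0$ is prescribed for $0<x\le\ell_b$.
\end{definition}

For $f_0\in L^\infty$ we choose a Borel representative bounded by $\|f_0\|_\infty$. By \eqref{eq:energy-diff} below, the class of $f(t)$ in $L^\infty$ does not depend on this choice.

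\begin{theorem}\label{th:bounds}
On every network the following holds.
\begin{itemize}
\item[\bf(a)] There exist $\varepsilon_0,A_0>0$ such that every datum with $\|f_0\|_\infty\le\varepsilon_0$ has a unique global solution, and $|f|\le A_0$.
\item[\bf(b)] If $g(s)=O(s^3)$ as $s\to\infty$, then every datum in $L^\infty$ has a unique global solution, which is bounded on $\Gamma\times[0,\infty)$. If $g(s)=o(s^3)$, the bound is uniform on bounded sets of data.
\end{itemize}
\end{theorem}

To state the decay rates, set
\[
d=\dim_\Q{\rm span}_\Q\{\ell_1,\dots,\ell_N\}-1 .
\]
For $t>0$ define $\Theta_0(t),\Theta_d(t)>0$ by
\begin{equation}\label{def:Theta}
t\,h\big(\Theta_0(t)\big)=1,\qquad \int_0^th\Big(\Theta_d(t)\,(1+s)^{-d/2}\Big)\,ds=1 .
\end{equation}

\begin{theorem}\label{th:decay}
On every network, a solution with zero mass and $|f|\le A$ satisfies
\begin{equation}\label{eq:decay}
\|f(t)\|_q\le C\,\Theta_0(t)^{2/q}\,\Theta_d(t)^{1-2/q},\qquad t\ge1,\quad 2\le q\le\infty,
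\end{equation}
where $C$ depends only on $A$ and on the equation.
\end{theorem}

Our main result is that \eqref{eq:decay} is generically optimal, so that it decides stability. We assume that no reflection coefficient in \eqref{def:S} vanishes:
\begin{equation}\label{hyp:R}
2c_e\neq\sum_{e'\ni v}c_{e'}\qquad\text{whenever } e\ni v .
\end{equation}
For equal weights this only excludes vertices of degree two, which waves do not see. For \eqref{eq:string} it says that adjacent layers have different densities.

\begin{theorem}\label{th:sharp}
Let $N\ge2$. Assume that $\Gamma$ has a vertex of degree one, that \eqref{hyp:R} holds, and that $\ell_1,\dots,\ell_N$ are rationally independent, so that $d=N-1$.
\begin{itemize}
\item[\bf(a)] There exists $c>0$ such that, for every large $T$, some datum with zero mass and $\|f_0\|_\infty\le2\Theta_0(T)$ has a solution with
\[
\|f(T)\|_q\ge c\,\Theta_0(T)^{2/q}\,\Theta_d(T)^{1-2/q}\qquad\text{for all } 2\le q\le\infty .
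\]
\item[\bf(b)] The zero solution is asymptotically stable in $L^\infty$ if
\begin{equation}\label{eq:criterion}
\int_1^\infty h\big(s^{-(N-1)/2}\big)\,ds=\infty .
\end{equation}
It is globally asymptotically stable if in addition $g(s)=O(s^3)$ as $s\to\infty$.
\item[\bf(c)] If \eqref{eq:criterion} fails, the zero solution is unstable in $L^\infty$ in the sense of Lyapunov.
\end{itemize}
\end{theorem}

For $g(J)=|J|^{p-1}J$, under the assumptions of Theorem~\ref{th:sharp}, we obtain for each $0<\varepsilon\le\varepsilon_0$ and for large $t$
\begin{equation}\label{eq:table}
\sup_{\|f_0\|_\infty\le\varepsilon}\|f(t)\|_\infty\asymp
\begin{cases}
t^{-\frac1{p-1}+\frac{N-1}2}&\text{if } (N-1)(p-1)<2,\\[1mm]
(\log t)^{-\frac1{p-1}}&\text{if } (N-1)(p-1)=2,\\[1mm]
1&\text{if } (N-1)(p-1)>2 .
\end{cases}
\end{equation}
In the first two cases $p\le3$, so the upper bound holds for all bounded data, with a constant depending on the datum. With quadratic friction the rate is $t^{-1/2}$ on two pipes and $1/\log t$ on three pipes. On four or more pipes, arbitrarily small disturbances produce peaks of a fixed height. The string \eqref{eq:string} with cubic damping decays in $W^{1,\infty}$ like $(\log t)^{-1/2}$ for two layers, and is unstable for three.

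\begin{rmk}
(a) For commensurable lengths $d=0$, and \eqref{eq:decay} gives the energy rate in every $L^q$. Thus, when \eqref{eq:criterion} fails, the stable length vectors are dense but have measure zero.

(b) The datum in Theorem~\ref{th:sharp}(a) depends on $T$, so optimality refers to the decay of a ball of data. We do not decide whether, in case (c), a single solution can fail to tend to zero. We do not claim optimality for rationally dependent lengths.

(c) The value of $f$ at one point at time $t$ is carried by about $t^d$ characteristics. Along these the system behaves like a damped dispersive equation on $\Z^d$. Lattice descriptions of linear waves on networks appear in \cite{CT,CMS}. The relevant dispersion relation is the secular manifold of \cite{BG,CdV}. That dispersion makes $L^2$-isometries grow in $L^\infty$ is classical for difference schemes \cite{Thomee}. The exponent $1+2/d$ is the analogue of the exponent $1+2/(n-1)$ that occurs for nonlinearly damped waves in $\R^n$ \cite{JMR,MM}.
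\end{rmk}

Section~\ref{sec:prelim} collects elementary inequalities and energy identities. Theorem~\ref{th:bounds} is proved in Section~\ref{sec:bounds}. In Section~\ref{sec:rays} we estimate the dissipation along a single characteristic, and in Section~\ref{sec:discrete} we sum these estimates to prove Theorem~\ref{th:decay}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{th:sharp}; the linear construction that it needs is given in the Appendix.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. We write $\lambda=\min\ell_e$, $L=\max\ell_e$ and $\ell=(\ell_1,\dots,\ell_N)$.

\subsection{Properties of the damping term}
By \eqref{hyp:h}, $h$ increases strictly from $0$ to $\infty$. The function $G(s)=\int_0^sg$ is even and convex, and
\begin{equation}\label{eq:G}
\frac{s\,g(s)}{2+a'}\le G(s)\le s\,g(s),\qquad G(u+v)\le C\big(G(u)+G(v)\big).
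\end{equation}
By distinguishing the cases $|u|\ge2|v|$ and $|u|<2|v|$ we find
\begin{align}
{\rm sgn}(u)\,g(u-v)&\ge g(|u|/2)-2g(|v|),\label{eq:g1}\\
u\,g(u-v)&\ge c\,G(u)-C\,G(v).\label{eq:g2}
\end{align}
On a measure space of total mass at most $\mathfrak m$, a function $\phi$ with $\int\phi^2=X$ satisfies
\begin{equation}\label{eq:jensen}
\int G(\phi)\ge c\,X\,h\big(\sqrt{X/\mathfrak m}\big),
\end{equation}
because the set where $\phi^2\ge X/(4\mathfrak m)$ contributes at least $3X/4$ to $\int\phi^2$.

The integrand in \eqref{def:Theta} is nonincreasing in $s$. With \eqref{hyp:h}, this gives
\begin{equation}\label{eq:Theta}
\Theta_0(t)\le\Theta_d(t)\le(1+t)^{d/2}\Theta_0(t),\qquad \Theta_d(t/2)\le2^{1/a}\Theta_d(t),
\end{equation}
and the last inequality also holds for $\Theta_0$. Both functions are decreasing, and $\Theta_0(t)\to0$. Again by \eqref{hyp:h},
\begin{equation}\label{eq:Theta-limit}
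\lim_{t\to\infty}\Theta_d(t)=0\quad\Longleftrightarrow\quad\int_1^\infty h(s^{-d/2})\,ds=\infty .
\end{equation}

\subsection{Local solutions and energy identities}
From \eqref{def:S} one checks, vertex by vertex, that
\begin{equation}\label{eq:S}
\sum_bc_b|(Su)_b|^2=\sum_bc_b|u_b|^2,\qquad\sum_bc_b(Su)_b=\sum_bc_bu_b,\qquad\sum_{b'}|S_{bb'}|\le3 .
\end{equation}

\begin{lemma}\label{lem:local}
For every $A>0$ there exists $t_A>0$ such that a datum bounded by $M\le A$ has a unique solution on $[0,t_A]$, and this solution is bounded by $4M$.
\end{lemma}

\begin{proof}
For $t\le t_A<\lambda$, a backward characteristic meets at most one vertex. The problem therefore reads $f=f^{\rm free}+\mathcal K[k\,g(f-f^*)]$, where $|f^{\rm free}|\le3M$ and $\mathcal K$ is linear, of norm at most $4t_A$ on bounded Borel functions. If $32\,t_A\sup k\,\max_{[0,8A]}g'\le1$, the right-hand side is a contraction of the ball of radius $4M$. The same estimate, on shorter intervals, gives uniqueness among bounded functions.
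\end{proof}

Solutions are continuous in time with values in $L^2$, by the continuity of translations. Let $f,\tilde f$ be solutions with coefficients $k,\tilde k$, where $\tilde k=k$ or $\tilde k=0$. We integrate $(f_b-\tilde f_b)^2$ along characteristics and use Fubini's theorem and \eqref{eq:S}. This gives
\begin{equation}\label{eq:energy-diff}
\frac d{dt}\|f-\tilde f\|_2^2=-2\sum_ec_e\int_0^{\ell_e}\big(k\,g(J)-\tilde k\,g(\tilde J)\big)(J-\tilde J)\,dx .
\end{equation}
In particular the flow is a contraction in $L^2$, and $E(t)=\|f(t)\|_2^2$ satisfies
\begin{equation}\label{eq:energy}
E'(t)=-2\sum_ec_e\int_0^{\ell_e}k\,J\,g(J)\,dx .
\end{equation}
In the same way, the mass $\sum_bc_b\int f_b\,dx$ is constant.

\begin{lemma}\label{lem:flux}
Let $u=f-\tilde f$ be the difference of two solutions with the same $k$. If $\gamma$ is a segment of a characteristic of $b$ lying in $t\ge t_0$, then $\int_\gamma|u_b^*|^2\,dx\le C\|u(t_0)\|_2^2$.
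\end{lemma}

\begin{proof}
Let $\gamma$ be given by $x=t-\tau$, $t_1\le t\le t_2$. The weight $W=\mathbf 1_{\{x<t-\tau\}}-1+x/\ell_b$ vanishes at both ends of the edge for $t_1<t<t_2$, and $|W|\le1$. Integration along the two families of characteristics yields
\begin{align*}
\Big[\int W\big(|u_b|^2+|u_b^*|^2\big)dx\Big]_{t_1}^{t_2}
&=2\int_\gamma|u_b^*|^2dx+\frac1{\ell_b}\iint\big(|u_b|^2-|u_b^*|^2\big)\\
&\quad-2\iint W k\,\big(g(J)-g(\tilde J)\big)(J-\tilde J).
\end{align*}
By \eqref{eq:energy-diff} and $t_2-t_1\le L$, all terms other than the integral on $\gamma$ are bounded by $C\|u(t_0)\|_2^2$.
\end{proof}

\section{A priori bounds and well-posedness}\label{sec:bounds}

The invariant domain is replaced by the following observation: a superlinear damping reduces any amplitude to a fixed size during one crossing of an edge, up to the contribution of the opposite waves. For a solution on $[0,T]$ let
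\[
M=\|f_0\|_\infty,\qquad A(T)=\sup_{t\le T}|f|,\qquad Q(T)=\sup_\gamma\int_\gamma2k\,g(|f_b^*|)\,dx,
\]
where $\gamma$ ranges over the characteristic segments of all $b\in\B$ in $0\le t\le T$.

\begin{lemma}\label{lem:apriori}
There is a constant $C_0$, depending only on $k$ and $g$, such that
\[
A(T)\le3\max\{M,C_0\}+4Q(T).
\]
\end{lemma}

\begin{proof}
Along a characteristic put $\phi=|f_b|-\int2k\,g(|f_b^*|)\,dx$, the integral being taken from the starting point. By \eqref{eq:g1}, $\phi'\le-k\,g(|f_b|/2)$. Hence $\phi$ is nonincreasing, and $|f_b|$ increases by at most $Q(T)$ along the characteristic.

Suppose that the characteristic crosses the whole edge and that $\phi(\ell_b)>0$. Then $\phi'\le-k\,g(\phi/2)$, so
\[
\int_{\phi(\ell_b)}^\infty\frac{ds}{g(s/2)}\ge\int_0^{\ell_b}k\,dx>0 .
\]
Since $g(s)\ge g(1)s^{1+a}$ for $s\ge1$, this implies $\phi(\ell_b)\le C_0$.

Therefore every value arriving at a vertex is bounded by $\max\{M,C_0\}+Q(T)$. The vertex multiplies this bound by at most $3$, and the following crossing adds at most $Q(T)$.
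\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
\textbf{(a)} Let $A_0=3C_0+1$ and $M\le\varepsilon_0\le C_0$, so that $A(0)\le A_0$. If $A(T)\le A_0$, Lemma~\ref{lem:local} extends the solution to $T'=T+t_{A_0}$ with $A(T')\le4A_0$. Then $g(|f_b^*|)\le h(4A_0)|f_b^*|$, and Lemma~\ref{lem:flux} with $\tilde f=0$ gives $Q(T')\le CM$. For small $\varepsilon_0$, Lemma~\ref{lem:apriori} yields $A(T')\le A_0$. The claim follows by induction.

\textbf{(b)} By Lemma~\ref{lem:local}, it suffices to bound $A(T)$ independently of $T$ on the maximal interval of existence. If $g(s)=o(s^3)$, then $g(s)\le C_\varepsilon+\varepsilon s^3$, and Lemma~\ref{lem:flux} gives $Q(T)\le C'_\varepsilon+C\varepsilon M^2A(T)$. We conclude by Lemma~\ref{lem:apriori}, with $\varepsilon$ small in terms of $M$.

Now let $g(s)=O(s^3)$. For small $\delta>0$ and $t\ge\delta$ put
\[
\bar f(x,t)=\frac1\delta\int_0^\delta f(x,t-s)\,ds,\qquad\omega(\delta)=\sup_{s\le\delta}\|f(s)-f_0\|_2 .
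\]
The function $\bar f_b(\cdot,t)$ is Lipschitz, and
\[
\delta\,\partial_x\bar f_b(x,t)=f_b(x,t-\delta)-f_b(x,t)-\int_{t-\delta}^tk\,g(J_b(x,s))\,ds .
\]
Since $|g(J)|\le g(1)+Jg(J)$, the identity \eqref{eq:energy} bounds $\bar f_b(\cdot,t)$ in $W^{1,1}$ uniformly in $t$. Thus $|\bar f|\le C_\delta$.

For $s\le\delta$ the translate $f(\cdot,\cdot-s)$ is a solution, and $\|f(\delta)-f(\delta-s)\|_2\le\omega(\delta)$ by contraction. Lemma~\ref{lem:flux} and Minkowski's inequality give
\[
\int_\gamma|f_b^*-\bar f_b^*|^2dx\le C\omega(\delta)^2
\]
for every segment $\gamma$ in $t\ge\delta$. We also have $g(|f_b^*|)\le C\big(1+|\bar f_b^*|^3+A(T)|f_b^*-\bar f_b^*|^2\big)$, and $f$ is bounded for $t\le\delta$. Hence
\[
Q(T)\le C'_\delta+C\,\omega(\delta)^2A(T),
\]
with $C$ independent of $\delta$ and both constants independent of $T$. Since $\omega(\delta)\to0$ as $\delta\to0$, Lemma~\ref{lem:apriori} completes the proof.
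\end{proof}

\section{Dissipation along the characteristics}\label{sec:rays}

In this section and the next, $f$ is a solution with zero mass and $|f|\le A$, and constants may depend on $A$. For $\tau\ge0$, the \emph{ray} $(b,\tau)$ is the characteristic $x\mapsto(x,\tau+x)$, $0\le x\le\ell_b$. We set
\[
F_b(\tau)=f_b(0,\tau),\qquad w_b(\tau)=\int_0^{\ell_b}k\,\big|g\big(J_b(x,\tau+x)\big)\big|\,dx ,
\]
so that
\begin{equation}\label{eq:Fw}
|f_b(x,\tau+x)-F_b(\tau)|\le w_b(\tau).
\end{equation}
For $t\ge5L$, let $\D(t)=E(t-5L)-E(t+5L)$ be the energy dissipated around time $t$.

\subsection{An observability inequality}

\begin{lemma}\label{lem:obs}
For $t\ge5L$ and $b\in\B$,
\[
\int_{t-L}^{t+L}\big(G(F_b)+G(w_b)\big)\,d\tau\le C\D(t).
\]
\end{lemma}

\begin{proof}
We write $\D=\D(t)$ and use \eqref{eq:G} repeatedly. Since $|g(J)|\le h(2A)|J|$, Jensen's inequality for the measure $k\,dx$ gives $G(w_b(\tau))\le C\int k\,G(J_b(x,\tau+x))\,dx$. By \eqref{eq:energy},
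\begin{equation}\label{eq:w}
\int_{t-4L}^{t+4L}G(w_b)\,d\tau\le C\D .
\end{equation}

Let $k$ be bounded away from zero on $[x_0-\eta,x_0+\eta]\subset[0,\ell_b]$. Take an interval $I\subset[t-2L,t+2L]$ of length $\eta$, and let $I'=I+2x_0-\ell_b$. For $\tau\in I$ and $\tau'\in I'$, the rays $(b,\tau)$ and $(\bar b,\tau')$ cross at $x=(\tau'-\tau+\ell_b)/2\in[x_0-\eta,x_0+\eta]$. By \eqref{eq:Fw},
\[
|F_b(\tau)-F_{\bar b}(\tau')|\le|J_b(x,\tau+x)|+w_b(\tau)+w_{\bar b}(\tau').
\]
Hence \eqref{eq:energy} and \eqref{eq:w} yield
\begin{equation}\label{eq:cross}
\int_I\int_{I'}G\big(F_b(\tau)-F_{\bar b}(\tau')\big)\,d\tau'd\tau\le C\D .
\end{equation}
By Jensen's inequality in $\tau'$, there is a constant $m_I$ with $\int_IG(F_b-m_I)\le C\D$. We cover $[t-2L,t+2L]$ by a fixed number of such intervals, with consecutive overlaps of length at least $\eta/2$. Comparing the constants on the overlaps, we find a single $m_b$ such that
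\begin{equation}\label{eq:mb}
\int_{t-2L}^{t+2L}G(F_b-m_b)\,d\tau\le C\D .
\end{equation}

From \eqref{eq:mb} and \eqref{eq:cross} with $I=[t,t+\eta]$ we get $G(m_b-m_{\bar b})\le C\D$. If $b$ and $b'$ start at the same vertex, the continuity of $\rho$ gives
\[
F_b(\tau)+f_{\bar b}(\ell_b,\tau)=F_{b'}(\tau)+f_{\bar b'}(\ell_{b'},\tau).
\]
We use this for $t\le\tau\le t+L$, together with \eqref{eq:Fw}, \eqref{eq:w} and \eqref{eq:mb}, and obtain $G(m_b-m_{b'})\le C\D$. As $\Gamma$ is connected, \eqref{eq:mb} holds with one constant $m$ for all $b$. Then $\int_0^{\ell_b}G(f_b(x,t)-m)\,dx\le C\D$ for all $b$. The mass is zero, so Jensen's inequality gives $G(m)\le C\D$. The lemma follows.
\end{proof}

A first consequence is the classical energy rate.

\begin{lemma}\label{lem:energy}
For all $t>0$ one has $E(t)\le C\,\Theta_0(t)^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:jensen}, \eqref{eq:Fw} and Lemma~\ref{lem:obs}, $E(t)\,h(\sqrt{E(t)})\le C\D(t)$. With $E_j=E(10Lj)$ and $h_j=h(\sqrt{E_j})$, this gives $E_j\ge(1+c\,h_{j+1})E_{j+1}$. The numbers $h_j$ are bounded, so \eqref{hyp:h} implies $h_j\ge(1+c\,h_{j+1})h_{j+1}$ with a smaller $c$. Thus $1/h_{j+1}-1/h_j\ge c$ as long as $E_{j+1}>0$. It follows that $h(\sqrt{E(t)})\le C/t=C\,h(\Theta_0(t))$, and we conclude by \eqref{hyp:h}.
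\end{proof}

\subsection{The loss along one ray}
The next lemma holds on every ray, not only on almost every one.

\begin{lemma}\label{lem:ray}
Let $\tau\ge5L$ and $\phi(x)=f_b(x,\tau+x)$. Then
\begin{align}
\phi(x)^2&\le F_b(\tau)^2+C\D(\tau),\qquad0\le x\le\ell_b,\label{eq:ray1}\\
\phi(\ell_b)^2+c\,G(\phi(\ell_b))&\le F_b(\tau)^2+C\D(\tau).\label{eq:ray2}
\end{align}
\end{lemma}

\begin{proof}
The point $(x,\tau+x)$ lies on the ray $(\bar b,\tau+2x-\ell_b)$. Hence \eqref{eq:Fw} and Lemma~\ref{lem:obs} give $\int_0^{\ell_b}G(f_b^*(x,\tau+x))\,dx\le C\D(\tau)$. By \eqref{eq:g2}, for $x_1\le x_2$,
\begin{equation}\label{eq:ray3}
\phi(x_2)^2+c\int_{x_1}^{x_2}k\,G(\phi)\,dx\le\phi(x_1)^2+\sigma,\qquad\sigma=C\D(\tau).
\end{equation}
This proves \eqref{eq:ray1}. If $\sigma\le\frac34\phi(\ell_b)^2$, then \eqref{eq:ray3} shows that $|\phi|\ge|\phi(\ell_b)|/2$ on the whole ray, and \eqref{eq:ray2} follows on taking $x_1=0$, $x_2=\ell_b$. Otherwise $G(\phi(\ell_b))\le h(A)\phi(\ell_b)^2\le C\sigma$, and \eqref{eq:ray2} follows from \eqref{eq:ray1}.
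\end{proof}

\section{A discrete energy and the proof of Theorem~\ref{th:decay}}\label{sec:discrete}

Fix $T\ge24L$. We follow backwards the rays that carry the values $F_b(T)$. Their starting times belong to
\[
\T=\{T-n\cdot\ell:\ n\in\Z^N,\ n_1,\dots,n_N\ge0\}.
\]
Let $t_j=T-jL$ and $\T_j=\T\cap(t_{j+1},t_j]$. We claim that
\begin{equation}\label{eq:count}
\#\T_j\le C(1+j)^d .
\end{equation}
Indeed, the group generated by the lengths is free of rank $d+1$. In a fixed basis, the numbers $T-\tau$ with $\tau\in\T_j$ have integer coordinates of size $O(1+j)$. They lie in an interval of length $L$, so the first $d$ coordinates leave boundedly many choices for the last one.

For $0\le j\le m_*:=\lfloor T/(2L)\rfloor$ define the discrete energy
\[
\E_j=\sum_bc_b\sum_{\tau\in\T\cap(t_j-\ell_b,\,t_j]}F_b(\tau)^2 .
\]
Then $\E_0\ge c_bF_b(T)^2$ for every $b$, and $\E_j\le C(1+j)^d$.

\begin{lemma}\label{lem:recursion}
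There are constants $c_1,C_1$, independent of $T$, and numbers $\sigma_j\ge0$ such that
\begin{align}
\E_{j+1}&\ge\E_j+c_1\E_j\,h\Big(\sqrt{\E_j}\,(1+j)^{-d/2}\Big)-\sigma_j,&&0\le j<m_*,\label{eq:rec}\\
\sum_{j<m}\sigma_j&\le C_1m^d\,\Theta_0(T)^2,&&1\le m\le m_* .\label{eq:sigma}
\end{align}
\end{lemma}

\begin{proof}
For $\tau\in\T_j$ we apply \eqref{eq:ray2} to the rays $(b,\tau-\ell_b)$. By \eqref{eq:scatter} and \eqref{eq:S}, $\sum_bc_bf_b(\ell_b,\tau)^2=\sum_bc_bF_b(\tau)^2$. Summing over $b$ and $\tau$, we get
\begin{equation}\label{eq:summed}
\sum_{b,\ \tau\in\T_j}c_bF_b(\tau)^2+c\sum_{b,\ \tau\in\T_j}c_b\,G\big(f_b(\ell_b,\tau)\big)
\le\sum_{b,\ \tau\in\T_j}c_bF_b(\tau-\ell_b)^2+\sigma_j,
\end{equation}
where, by \eqref{eq:count}, we may take
\[
\sigma_j=C(1+j)^d\big(E(t_j-7L)-E(t_j+5L)\big).
\]
Since $\T-\ell_b\subset\T$, the sum on the right of \eqref{eq:summed} is at most the sum of $c_bF_b(\tau)^2$ over $b$ and $\tau\in\T\cap(t_{j+1}-\ell_b,t_j-\ell_b]$. We cancel the terms with $t_{j+1}<\tau\le t_j-\ell_b$ on both sides. What remains of the quadratic terms is $\E_j$ on the left and $\E_{j+1}$ on the right.

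The values $f_b(\ell_b,\tau)$ in \eqref{eq:summed} have total weight at most $C(1+j)^d$, and the weighted sum of their squares is at least $\E_j$. So \eqref{eq:jensen} gives \eqref{eq:rec}. Finally $\sum_{j<m}\sigma_j\le Cm^dE(T/4)$ by telescoping, and \eqref{eq:sigma} follows from Lemma~\ref{lem:energy} and \eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decay}]
Write $\Theta=\Theta_d(T)$ and $y=\Theta_0(T)$. We shall prove that $\E_0\le C\Theta^2$.

Let $m\ge1$ be the first integer such that $m=m_*$ or $\Theta(1+m)^{-d/2}\le2^{-1/a}y$. Then
\begin{equation}\label{eq:m}
m^dy^2\le4^{1/a}\Theta^2,\qquad\int_0^mh\big(\Theta(1+s)^{-d/2}\big)\,ds\ge c .
\end{equation}
The first inequality follows from the minimality of $m$, or from $y\le\Theta$ if $m=1$. For the second, recall that the integrand is nonincreasing and has integral $1$ on $[0,T]$. This settles the cases $m=m_*$ and $m\ge T$. In the remaining case the integral over $[m,T]$ is at most $T\,h(2^{-1/a}y)\le1/2$.

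We may assume that $\E_0\ge2\max\{1,4^{1/a}C_1\}\,\Theta^2$. Then $\sum_{j<m}\sigma_j\le\E_0/2$ by \eqref{eq:sigma} and \eqref{eq:m}. Define
\[
z_0=\E_0/2,\qquad z_{j+1}=(1+\epsilon_j)z_j,\qquad\epsilon_j=c_1h\big(\sqrt{z_j}\,(1+j)^{-d/2}\big).
\]
By \eqref{eq:rec} and induction, $\E_j-z_j\ge\E_0/2-\sum_{i<j}\sigma_i\ge0$ for $j\le m$. In particular $z_j\le C(1+j)^d$, so the $\epsilon_j$ are bounded. Also $z_j\ge\Theta^2$. Hence, by \eqref{hyp:h},
\[
z_j^{-a/2}-z_{j+1}^{-a/2}\ge c\,z_j^{-a/2}\epsilon_j\ge c\,\Theta^{-a}\,h\big(\Theta(1+j)^{-d/2}\big).
\]
We sum over $j<m$ and use \eqref{eq:m}. The result is $z_0^{-a/2}\ge c\,\Theta^{-a}$, that is, $\E_0\le C\Theta^2$.

We have shown that $|F_b(T)|\le C\Theta_d(T)$ for all $T\ge24L$. By \eqref{eq:ray1}, Lemma~\ref{lem:energy} and \eqref{eq:Theta}, it follows that $\|f(t)\|_\infty\le C\Theta_d(t)$ for $t\ge48L$. For smaller $t$ this holds because $|f|\le A$. Interpolation with Lemma~\ref{lem:energy} gives \eqref{eq:decay}.
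\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

From now on the assumptions of Theorem~\ref{th:sharp} are in force. We shall superpose, with random signs, undamped waves that focus at time $T$, and show that the damping hardly affects them. Let $\mathbf e_b\in\Z^N$ be the unit vector of the edge underlying $b$, and let
\[
\mathcal S_t=\{n\in\Z^N:\ t<n\cdot\ell\le t+\lambda\}.
\]
The focusing wave is provided by the next proposition, proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:focus}
There exist $U:\Z^N\to\R^\B$ and $b_0\in\B$ such that $U_{b_0}(0)=1$,
\begin{equation}\label{eq:lattice}
U_b(n)=\sum_{b'}S_{bb'}U_{b'}(n-\mathbf e_{b'}),
\end{equation}
and, for all $t\in\R$,
\begin{equation}\label{eq:U}
\sup_{\mathcal S_t}|U|\le C(1+|t|)^{-d/2},\qquad\sum_{\mathcal S_t}|U|^2\le C,\qquad\sum_{\mathcal S_t}|U|<\infty .
\end{equation}
\end{proposition}

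Fix $T$ so large that $2\Theta_0(T)\le\varepsilon_0$, and put
\[
\Theta=\Theta_d(T),\qquad y=\Theta_0(T),\qquad\mu=y^2/\Theta^2\in(0,1].
\]
A parameter $0<\kappa\le1/2$ will be chosen later. Until then, constants do not depend on $T$ or $\kappa$.

\subsection{A random undamped wave}
By \eqref{eq:U} there is a finite set $\mathcal N_0\subset\Z^N$, containing $0$, such that
\begin{equation}\label{eq:tail}
\sum_{n\notin\mathcal N_0,\ |n\cdot\ell|\le T+L}|U(n)|\le\min\big\{\tfrac12,\ (1+T+L)^{-d/2}\big\}.
\end{equation}
The numbers $n\cdot\ell$, $n\in\mathcal N_0$, are distinct because the lengths are rationally independent. Choose an integer $m$ such that $\delta=\lambda/m$ is smaller than all their mutual distances. Let $\xi_1,\dots,\xi_m$ be independent random variables, equal to $1$ and to $-1$ with probability $\mu/2$ each, and to $0$ otherwise. With $\chi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$, set
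\[
\psi(\tau)=\sum_{j=1}^m\xi_j\,\chi\Big(j+\frac\tau\delta\Big),\qquad V_b(t)=\sum_nU_b(n)\,\psi(t-n\cdot\ell).
\]
The function $\psi$ vanishes outside $[-\lambda,0)$, so only the indices $n\in\mathcal S_t$ contribute to $V_b(t)$. By \eqref{eq:lattice}, $V_b(t)=\sum_{b'}S_{bb'}V_{b'}(t-\ell_{b'})$. Hence
\[
\tilde f_b(x,t)=\kappa\,\Theta\,V_b(t-T-x)
\]
is a solution on $[0,T]$ of the problem with $k=0$.

This solution has zero mass. Indeed, $\psi$ has a primitive supported in $[-\lambda,0]$. Using it in place of $\psi$, we obtain primitives $P_b$ of $V_b$ that satisfy the same recursion. Then $\sum_bc_b\big(P_b(t)-P_b(t-\ell_b)\big)=0$ by \eqref{eq:S}.

For $-T-L\le t\le0$ write $V_b(t)=\sum_j\beta_j\xi_j$. Each $n\in\mathcal S_t$ contributes $\pm U_b(n)$ to exactly one coefficient $\beta_j$, and distinct elements of $\mathcal N_0$ contribute to distinct coefficients. By \eqref{eq:U} and \eqref{eq:tail},
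\[
\beta:=\max_j|\beta_j|\le C(1+|t|)^{-d/2},\qquad\sum_j\beta_j^2\le C .
\]
The odd moments of $\xi_j$ vanish and its positive even moments equal $\mu$. Expanding the power, as in the proof of Rosenthal's inequality, we get $\Ex\,V_b(t)^{2i}\le C_i\sum_{r=1}^i\mu^r\beta^{2i-2r}$ for every integer $i\ge1$. Therefore, for $0\le s\le T$,
\begin{equation}\label{eq:moments}
\Ex\,\tilde f_b(x,T-s)^{2i}\le C_i\,\kappa^2y^2\,\zeta(s)^{2i-2},\qquad\zeta(s)=\kappa y+\kappa\Theta(1+s)^{-d/2}.
\end{equation}

Choose $i$ with $2i-2\ge a'$. By \eqref{hyp:h}, $G(u)\le h(\zeta)\big(u^2+u^{2i}\zeta^{2-2i}\big)$ for every $\zeta>0$. Hence $\Ex\,G(\tilde f_b(x,T-s))\le C\kappa^2y^2h(\zeta(s))$. By \eqref{hyp:h} and \eqref{def:Theta},
\[
\int_0^Th(\zeta(s))\,ds\le T\,h(2\kappa y)+\int_0^Th\big(2\kappa\Theta(1+s)^{-d/2}\big)\,ds\le2(2\kappa)^a .
\]
Consequently the flux $\tilde J$ of $\tilde f$ satisfies
\begin{equation}\label{eq:small-diss}
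\Ex\int_0^T\sum_ec_e\int_0^{\ell_e}k\,G(\tilde J)\,dx\,dt\le C\kappa^{2+a}y^2 .
\end{equation}

\subsection{Comparison with the damped wave}
We define the datum $f_0$ in two steps. First we truncate each $\tilde f_b(\cdot,0)$ at the levels $\pm y$. Then we subtract from all components the constant that makes the mass zero. Thus $\|f_0\|_\infty\le2y$.

The second step is the orthogonal projection onto a subspace containing $\tilde f(0)$, so it does not increase the distance to $\tilde f(0)$. Also $\zeta(T)\le2\kappa y$ by \eqref{eq:Theta}. Hence \eqref{eq:moments} gives
\[
\Ex\|f_0-\tilde f(0)\|_2^2\le y^{-2}\,\Ex\|\tilde f(0)\|_4^4\le C\kappa^4y^2 .
\]
Let $f$ be the solution with datum $f_0$, which is global by Theorem~\ref{th:bounds}(a). The convexity of $G$ gives $-g(J)(J-\tilde J)\le G(\tilde J)$. So \eqref{eq:energy-diff} with $\tilde k=0$, together with \eqref{eq:small-diss}, yields
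\begin{equation}\label{eq:close}
\Ex\|f(T)-\tilde f(T)\|_2^2\le C(\kappa^2+\kappa^a)\,\kappa^2y^2 .
\end{equation}

\subsection{Conclusion}
\textbf{(a)} Consider the random variables
\[
X=\int_0^\lambda f_{b_0}(x,T)\,\psi(-x)\,dx,\qquad Y=\big|\{\psi\neq0\}\big|=\int\psi^2 ,
\]
and note that $\Ex Y=\lambda\mu$. For $0<x\le\lambda$ we have $\psi(-x)=\pm\xi_j$ for one index $j$. In $V_{b_0}(-x)$, the term $n=0$ contributes the same sign $\pm1$ to $\beta_j$. By the choice of $\delta$ and \eqref{eq:tail}, the other terms contribute at most $1/2$ in absolute value. Thus $\Ex[V_{b_0}(-x)\psi(-x)]\ge\mu/2$. By \eqref{eq:close} and the Cauchy--Schwarz inequality,
\[
\Ex X\ge\tfrac12\kappa\Theta\lambda\mu-C(\kappa^2+\kappa^a)^{1/2}\kappa\,y\sqrt\mu .
\]
Since $y\sqrt\mu=\Theta\mu$, we can fix $\kappa$, independently of $T$, so that
\[
\Ex X\ge\tfrac14\kappa\Theta\lambda\mu=\tfrac18\kappa\Theta\,\Ex(Y+\lambda\mu).
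\]
For at least one outcome we then have $X\ge\frac18\kappa\Theta(Y+\lambda\mu)$, and in particular $Y>0$. For this outcome and every $q\in[2,\infty]$, H\"older's inequality gives
\[
\|f_{b_0}(T)\|_{L^q}\,Y^{1-1/q}\ge X\ge\tfrac18\kappa\Theta\,Y^{1-1/q}(\lambda\mu)^{1/q}.
\]
As $\Theta\mu^{1/q}=y^{2/q}\Theta^{1-2/q}$, part (a) is proved.

\textbf{(b)} By \eqref{eq:Theta-limit}, $\Theta_d(t)\to0$. Theorems~\ref{th:bounds} and~\ref{th:decay} show that $\|f(t)\|_\infty\to0$, uniformly for $\|f_0\|_\infty\le\varepsilon_0$. They also give convergence for every bounded datum if $g(s)=O(s^3)$. On a fixed interval $[0,T_1]$, Lemma~\ref{lem:local} gives $|f|\le4^{1+T_1/t_{A_0}}\|f_0\|_\infty$ for $\|f_0\|_\infty\le\varepsilon_0$. With the uniform convergence, this proves Lyapunov stability.

\textbf{(c)} By \eqref{eq:Theta-limit}, $\Theta_d(T)$ is bounded away from zero, while $\Theta_0(T)\to0$. The data in (a) therefore tend to zero in $L^\infty$, and $\|f(T)\|_\infty$ does not. \qed

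\begin{rmk}
By \eqref{eq:energy-diff}, $X$ depends continuously on $f_0$ in $L^2$. Hence the data in (a) and (c) can be taken smooth and vanishing near the vertices, if $2\Theta_0(T)$ is replaced by $3\Theta_0(T)$.
\end{rmk}

\appendix
\section{Proof of Proposition~\ref{prop:focus}}\label{app}

A plane wave $U(n)=\ee^{in\cdot\theta}u$, with $\theta\in\R^N$ and $u\in\mathbb C^\B$, solves \eqref{eq:lattice} if and only if
\begin{equation}\label{eq:secular}
u_b=\sum_{b'}S_{bb'}z_{b'}u_{b'},\qquad z_e=\ee^{-i\theta_e},
\end{equation}
where $z_b$ is the variable of the edge underlying $b$. We find a curved hypersurface of such $\theta$ and integrate the plane waves over it. Recall that $d=N-1\ge1$.

\medskip\noindent
\emph{Step 1: the reflection coefficient.}
Number the edges so that edge $N$ joins a vertex of degree one to a vertex $v_0$. Let $b_+$ be this edge directed towards $v_0$, let $b_-=\bar b_+$, and let $\B'=\B\setminus\{b_+,b_-\}$. For $z=(z_1,\dots,z_d)$ let $Z={\rm diag}(z_b)_{b\in\B'}$, and let $S'$ be the $\B'\times\B'$ block of $S$. Define the rational functions
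\[
u'(z)=(I-S'Z)^{-1}(S_{bb_+})_{b\in\B'},\qquad R(z)=S_{b_-b_+}+\sum_{b\in\B'}S_{b_-b}\,z_b\,u'_b(z).
\]
Since $S_{b_+b_-}=1$, the vector with components $u_{b_+}=1/z_N$, $u_{b_-}=R(z)$ and $u_b=u'_b(z)$, $b\in\B'$, solves \eqref{eq:secular} provided that
\begin{equation}\label{eq:dispersion}
z_N^2R(z)=1 .
\end{equation}
The first identity in \eqref{eq:S}, summed over all vertices except the starting point of $b_+$, gives
\[
c_N|R|^2+\sum_{\B'}c_b|u'_b|^2=c_N+\sum_{\B'}c_b|z_bu'_b|^2 .
\]
Hence $|R(z)|=1$ whenever $|z_1|=\dots=|z_d|=1$ and $\det(I-S'Z)\neq0$.

\medskip\noindent
\emph{Step 2: the exponents of $R$ span $\R^d$.}
The Taylor series of $R$ at $z=0$ is a sum over the closed walks $b_1,\dots,b_j\in\B'$ based at $v_0$:
\[
R(z)=S_{b_-b_+}+\sum S_{b_-b_j}S_{b_jb_{j-1}}\cdots S_{b_1b_+}\,z_{b_1}\cdots z_{b_j}.
\]
By \eqref{hyp:R}, $R(0)\neq0$. Given $e\le d$, take a path with the least number of edges from $v_0$ to an endpoint of $e$, and append $e$ to it. The result is a simple path that avoids edge $N$. Let $\pi_e\in\{0,1\}^d$ be its indicator vector. If the edges are ordered by their combinatorial distance from $v_0$, the vectors $\pi_e$ form a triangular matrix with unit diagonal. They are therefore a basis of $\R^d$.

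Exactly one walk produces the monomial $z^{2\pi_e}$: it goes to the end of the path and comes back. Its coefficient is a product of positive transmission coefficients and of one reflection coefficient, which is nonzero by \eqref{hyp:R}. Now write, near $z=0$,
\[
\log\frac{R(z)}{R(0)}=\sum_{n\in\mathcal N}\gamma_nz^n,\qquad\gamma_n\neq0 .
\]
Every exponent of $R$ is a sum of elements of $\mathcal N$. Hence $\mathcal N$ spans $\R^d$.

\medskip\noindent
\emph{Step 3: nonzero curvature.}
Let $D_i=z_i\partial_{z_i}$ and consider the rational function $H=\det(D_iD_j\log R)_{i,j\le d}$. By the Cauchy--Binet formula, near $z=0$,
\[
H(z)=\sum_{\{m^1,\dots,m^d\}\subset\mathcal N}\det(m^1,\dots,m^d)^2\;\gamma_{m^1}\cdots\gamma_{m^d}\;z^{m^1+\dots+m^d}.
\]
Give $n\in\mathcal N$ the weight $w(n)=\sum_{e\le d}n_e\ell_e$. This function is injective and has finite sublevel sets. Choose $n^1,\dots,n^d$ successively, $n^i$ being the element of $\mathcal N$ of least weight outside the span of $n^1,\dots,n^{i-1}$.

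Let $m^1,\dots,m^d\in\mathcal N$ be any basis, ordered by increasing weight. One of $m^1,\dots,m^i$ lies outside the span of $n^1,\dots,n^{i-1}$, so $w(n^i)\le w(m^i)$. Thus $\sum m^i=\sum n^i$ forces $m^i=n^i$ for all $i$. The monomial $z^{n^1+\dots+n^d}$ therefore receives exactly one nonzero contribution, and $H\not\equiv0$.

A nonzero polynomial does not vanish identically on the torus $|z_1|=\dots=|z_d|=1$. So there is a ball $\Omega\subset\R^d$ such that $\det(I-S'Z)\neq0$ and $H(z)\neq0$ for $z=(\ee^{-i\vartheta_1},\dots,\ee^{-i\vartheta_d})$, $\vartheta\in\Omega$. By Step 1 we can write $R(z)=\ee^{2i\varphi(\vartheta)}$ with $\varphi$ real and smooth on $\Omega$. The Hessian of $\varphi$ is a nonzero constant times $(D_iD_j\log R)$. Hence the hypersurface
\[
\Sigma=\{\theta(\vartheta)=(\vartheta,\varphi(\vartheta)):\ \vartheta\in\Omega\}\subset\R^N
\]
has nonzero Gaussian curvature. Equation \eqref{eq:dispersion} holds on $\Sigma$, so Step 1 provides a smooth nonzero solution $u(\vartheta)$ of \eqref{eq:secular}.

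\medskip\noindent
\emph{Step 4: the estimates.}
Let $b_0=b_+$ and
\[
U(n)={\rm Re}\int_\Omega\ee^{in\cdot\theta(\vartheta)}\,u(\vartheta)\,\eta(\vartheta)\,d\vartheta,
\]
where $\eta\in C_c^\infty(\Omega;\mathbb C)$ is chosen so that $U_{b_0}(0)=1$. Since $S$ is real, $U$ solves \eqref{eq:lattice}. The Fourier transform of a smooth, compactly supported density on a hypersurface of $\R^N$ with nonzero Gaussian curvature is $O(|n|^{-(N-1)/2})$, see \cite[Chapter VIII, \S3.1, Theorem 1]{Stein}. Thus
\begin{equation}\label{eq:stationary}
|U(n)|\le C(1+|n|)^{-d/2}.
\end{equation}

Next we identify the normal to $\Sigma$, as in \cite{CdV}. The matrix $(S_{bb'}z_{b'})$ is unitary for the weights $c_b$ and fixes $u$. We differentiate \eqref{eq:secular} in $\vartheta$ and take the scalar product with $u$, which gives $\sum_bc_b|u_b|^2\,\nabla_\vartheta\theta_b=0$. So $\Sigma$ has a normal with nonnegative components, and this normal is not orthogonal to $\ell$. By compactness there is $K>0$ such that $|\nabla_\vartheta(n\cdot\theta)|\ge c|n|$ on the support of $\eta$ whenever $|n|\ge K|n\cdot\ell|$. Repeated integration by parts gives
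\begin{equation}\label{eq:nonstationary}
|U(n)|\le C(1+|n|)^{-N-1}\qquad\text{for }|n|\ge K|n\cdot\ell| .
\end{equation}

For $n\in\mathcal S_t$ we have $1+|n|\ge c(1+|t|)$, so \eqref{eq:stationary} gives the first bound in \eqref{eq:U}. The set $\mathcal S_t$ contains at most $C(1+|t|)^d$ points with $|n|\le K(|t|+\lambda)$, and \eqref{eq:nonstationary} applies to all its other points. This gives the other two bounds in \eqref{eq:U}. \qed

\end{document}
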